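\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\begin{document}
\title{Residues and sharp Moser--Trudinger inequalities on Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Moser--Trudinger inequality on every compact quasi-regular Sasakian manifold, with no assumption on curvature, Chern class or stability, and we find all its extremals. The exponential integral is replaced by the least weighted norm of a holomorphic form with residue one. We also prove a sharp local version on every normal affine variety, which covers the cones of irregular Sasakian manifolds. As an application, we give a criterion for properness of the Ding--Tian functional, and hence for the existence of a Sasakian--Einstein metric, that involves holomorphic functions of a single explicit weight.
\end{abstract}

\maketitle

\section{Introduction}

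Let $M$ be a compact connected Sasakian manifold of dimension $2m+1\ge 3$, with transverse K\"ahler form $\omega$ and normalized volume form $\mu$. Throughout, $n=m+1$. If $M$ is Sasakian--Einstein, every transverse K\"ahler potential $\varphi$ satisfies
\begin{equation}\label{DT}
\log\int_M e^{-n\varphi}\,d\mu\le -nE(\varphi),
\end{equation}
where $E$ is the Monge--Amp\`ere energy. On the two-sphere this is Onofri's inequality, and on K\"ahler--Einstein manifolds it is due to Ding and Tian \cite{DT}. Tian \cite{T} and Phong, Song, Sturm and Weinkove \cite{PSSW} strengthened it to a properness statement. Zhang \cite{Z} proved the Sasakian version: in the absence of nontrivial Hamiltonian holomorphic vector fields, properness is equivalent to the existence of a Sasakian--Einstein metric.

These results require a positive basic first Chern class and a stability condition. We show that a sharp inequality holds without either.

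Suppose that $M$ is quasi-regular. After a $\mathcal D$-homothety, its cone carries holomorphic functions $f=(f_0,\dots,f_m)$ of weight one with no common zero. They define a finite map $F$ from the space of Reeb orbits to $\mathbb P^m$. Take $\omega=dd^c\log|f|^2$ as the reference form, and let $\mu$ be its normalized volume form. Let $\mathcal V$ be the space of holomorphic functions on the unramified locus of $F$ that lie in $L^2(\mu)$. This space is finite dimensional. For $h\in\mathcal V$, the number $\int h\,d\mu$ is the normalized Grothendieck residue of $h\,df_0\wedge\dots\wedge df_m/(f_0\cdots f_m)$; see Section 2.

\medskip
\noindent{\bf Main Theorem.} {\it For every bounded basic $\omega$-plurisubharmonic function $\varphi$,
\begin{equation}\label{main}
\log\,\inf\Big\{\int|h|^2e^{-n\varphi}\,d\mu\ :\ h\in\mathcal V,\ \int h\,d\mu=1\Big\}\ \le\ -nE(\varphi).
\end{equation}
Equality holds if and only if $\varphi=\log(|Af|^2/|f|^2)$ for some $A\in GL(n,\mathbb C)$. The same statements hold for any surjective generically finite morphism $F$ from an irreducible projective variety to $\mathbb P^m$.}
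\medskip

If $F$ has degree one, then $\mathcal V=\mathbb C$ and we recover \eqref{DT} on the round sphere. Inequality \eqref{main} is a case of Theorem 4.3, which applies to any positive K\"ahler--Einstein metric on a Zariski open set that has bounded potentials. Nothing else is assumed along the boundary, so cone angles larger than $2\pi$ are allowed.

Our second result is local and needs no symmetry. Let $Y$ be a normal irreducible affine variety of dimension $n$, for instance the completed cone of any compact Sasakian manifold. Let $f:Y\to\mathbb C^n$ be a finite morphism of degree $d$. Put $Y_1=\{|f|<1\}$ and $\nu=d^{-1}(dd^c|f|^2)^n$. Let $\mathcal V_1$ be the space of holomorphic functions on the unramified part of $Y_1$ that lie in $L^2(\nu)$.

\medskip
\noindent{\bf Theorem 1.1.} {\it Let $u$ be plurisubharmonic on $Y_1$, with $C(|f|^2-1)\le u\le0$ for some $C>0$. Then
\begin{equation}\label{local}
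\log\inf_{h\in\mathcal V_1,\ \int h\,d\nu=1}\int_{Y_1}|h|^2e^{-u}\,d\nu
\ \le\ \frac{1}{d\,(n+1)^{n+1}}\int_{Y_1}(-u)(dd^cu)^n+\sum_{j=1}^n\frac1j .
\end{equation}
Both constants are optimal, for every $Y$ and $f$.}
\medskip

Thus the constants do not depend on the singularities of $Y$, which need not be log terminal or $\mathbb Q$-Gorenstein.

The Main Theorem also gives smooth Einstein metrics.

\medskip
\noindent{\bf Theorem 1.2.} {\it Let $M$ be quasi-regular, and suppose that its cone has a nowhere vanishing holomorphic $n$-form of weight $n$. Let $k>1$ be such that the holomorphic functions of weight $k$ have no common zero on $M$. Assume that each nonzero holomorphic function $g$ of weight $n(k-1)$ satisfies
$$\int_M|g|^{-2c}<\infty\quad\text{for some }c>\frac1{k-1}.$$
Then the Ding--Tian functional is proper, and $M$ has a compatible Sasakian--Einstein structure.}
\medskip

The usual $\alpha$-invariant criterion, in the form given by Demailly and Koll\'ar \cite{DK}, has a threshold smaller by the factor $m/(m+1)$. However, it has to be checked uniformly in all weights.

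The ideas we borrow are the following. Berndtsson \cite{B2} derived \eqref{DT} from convexity along geodesics, using his positivity theorem for direct images \cite{B1}. Berman and Berndtsson \cite{BB} used that method on the ball for circle invariant functions, and our local extremals are the pull-backs of theirs. For recent work on domains in $\mathbb C^n$, see \cite{DWZ}. The use of the dual norm of a fixed linear functional comes from Berndtsson and Lempert \cite{BL}. The proof of Lemma 4.1 is the argument of Guan and Zhou \cite{GZ}. The closest earlier results concern Galois covers and invariant potentials, where one can take $h=1$. They are due to Arezzo, Ghigi and Pirola \cite{AGP} and to Ghigi and Koll\'ar \cite{GK}, and the H\"older step in Section 7 follows them. An algebraic inequality of the same shape as \eqref{local} was conjectured in positive characteristic by Huneke, Musta\c t\u a, Takagi and Watanabe \cite{HMTW}. The point added here is that, once the residue is fixed rather than the form, the pulled-back metric is a critical point of a convex functional for an arbitrary finite map.

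These results fall short of a solution of the existence problem in concrete families. The minimizing $h$ depends on $\varphi$, and Theorem 1.2 deals with this by imposing a condition on every possible $h$. In particular, we have not been able to deduce that all smooth Fano complete intersections are K\"ahler--Einstein.

Section 2 collects preliminary results, and Section 3 treats the energy functionals. Inequality \eqref{main} is proved in Section 4. In Section 5 we study the transverse Monge--Amp\`ere equation satisfied by its extremals and complete the proof of the Main Theorem. Sections 6 and 7 contain the proofs of Theorems 1.1 and 1.2.

\section{Preliminary results in Sasakian geometry}

\subsection{Transverse K\"ahler structure}
We refer to \cite{BG} for background. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\mathrm{Ric}(\omega)=-dd^c\log\omega^m$. If $r$ is the radius function of the cone, then $\omega_r=dd^c\log r^2$ is a transverse K\"ahler form. The metric is Sasakian--Einstein exactly when $\mathrm{Ric}(\omega_r)=n\omega_r$.

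A holomorphic function or form has weight $k$ if the Lie derivative along $r\partial_r$ multiplies it by $k$. A $\mathcal D$-homothety replaces $r$ by $r^a$ and divides all weights by $a$.

If $M$ is quasi-regular, the space $X_0$ of Reeb orbits is a normal projective variety. Homogeneous functions are sections of powers of an ample orbifold line bundle. So $n$ general sections of a suitable power give the map $f$ of the introduction. Basic functions are functions on $X_0$, and nothing in \eqref{main} changes when we pass to a resolution. It is therefore enough to prove the Main Theorem for a surjective morphism
$$F:X\to\mathbb P^m$$
of degree $d$, where $X$ is a projective manifold of dimension $m$. Here $\omega=F^*dd^c\log|w|^2$ and $\mu=\omega^m/d$.

\subsection{Residues}
Choose a hypersurface $B\subset\mathbb P^m$, containing $\{w_0=0\}$, outside which $F$ is a finite unramified covering. Then $W=F^{-1}(\mathbb P^m\setminus B)$ is a connected affine manifold with trivial canonical bundle. Square integrable holomorphic functions extend across analytic subsets on which the volume form is smooth and positive. Hence $\mathcal V=\mathcal O(W)\cap L^2(\mu)$ does not depend on $B$. Multiplication by the Jacobian of $F$ identifies $\mathcal V$ with $H^0(X,K_X\otimes F^*\mathcal O(n))$.

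\medskip
\noindent{\bf Lemma 2.1.} {\it For $h\in\mathcal V$ and $w\notin B$, we have $\frac1d\sum_{F(x)=w}h(x)=\int h\,d\mu$.}

\medskip
\noindent{\bf Proof.} The left side is holomorphic and square integrable on $\mathbb P^m\setminus B$. It extends to $\mathbb P^m$, so it is constant. Integration gives its value. \hfill$\Box$
\medskip

Thus, on the cone, the trace of $h\,df_0\wedge\dots\wedge df_m$ is a constant multiple of $dw_0\wedge\dots\wedge dw_m$. That constant is the Grothendieck residue, and it equals $\deg f\cdot\int h\,d\mu$.

\subsection{The extension theorem}
We use the following case of the Ohsawa--Takegoshi theorem with optimal constant, due to B\l ocki \cite{Bl} for domains and to Guan and Zhou \cite{GZ} for Stein manifolds. We write $|\sigma|^2$ for the volume form defined by a holomorphic form $\sigma$ of top degree.

\medskip
\noindent{\bf Proposition 2.2.} {\it Let $W$ be a Stein manifold with a nowhere vanishing holomorphic form $\sigma$ of top degree. Let $\Delta\subset\mathbb C$ be a disc with center $\tau_0$ and area $|\Delta|$, and let $\Phi$ be plurisubharmonic on $\Delta\times W$. Every $h\in\mathcal O(W)$ for which the right side below is finite has an extension $H\in\mathcal O(\Delta\times W)$, with $H(\tau_0,\cdot)=h$, such that
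$$\frac1{|\Delta|}\int_\Delta\int_W|H|^2e^{-\Phi}|\sigma|^2\le\int_W|h|^2e^{-\Phi(\tau_0,\cdot)}|\sigma|^2 .$$}

\section{Energy functionals}

Let $X$ be a projective manifold of dimension $m$. Let $\theta$ be a smooth closed semipositive $(1,1)$-form with $V=\int\theta^m>0$, and let $\omega=\theta+dd^c\psi_0\ge0$ with $\psi_0$ bounded. Denote by $\mathcal P$ the set of bounded $\omega$-plurisubharmonic functions. For $\varphi\in\mathcal P$ put $\omega_\varphi=\omega+dd^c\varphi$ and
$$\mu=\frac{\omega^m}{V},\qquad E(\varphi)=\frac1{(m+1)V}\sum_{j=0}^m\int_X\varphi\,\omega_\varphi^j\wedge\omega^{m-j}.$$
The measure $\mu$ does not charge proper analytic subsets. We need three standard facts; see \cite[Sections 2, 4 and 6]{BBGZ} and \cite[Section 2.2]{B2}.

\begin{itemize}
\item[(E1)] $E$ satisfies the cocycle identity under a change of $\omega$, and $E(\varphi)\le\int\varphi\,d\mu$.

\item[(E2)] For $\varphi\in\mathcal P$ and continuous $v$, let $P(\varphi+sv)$ be the largest $\omega$-plurisubharmonic function below $\varphi+sv$. Then $s\mapsto E(P(\varphi+sv))$ has derivative $V^{-1}\int v\,\omega_\varphi^m$ at $s=0$.

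\item[(E3)] Let $S=\{0<\mathrm{Re}\,\tau<1\}$ and $t=\mathrm{Re}\,\tau$. Take the envelope of the $\omega$-plurisubharmonic functions on $S\times X$ whose boundary values are at most $0$ at $t=0$ and at most $\varphi$ at $t=1$. It is a path $\varphi_t\in\mathcal P$ from $0$ to $\varphi$, called the geodesic. It is convex in $t$, satisfies $|\varphi_t-\varphi_s|\le C|t-s|$, and solves $(\omega+dd^c_{\tau,x}\varphi_t)^{m+1}=0$. Moreover $E(\varphi_t)=tE(\varphi)$.
\end{itemize}

By convexity, $\varphi_t/t$ decreases to a bounded function $\dot\varphi_0$ as $t\downarrow0$. By (E1) and (E3), $E(\varphi)=E(\varphi_t)/t\le\int(\varphi_t/t)\,d\mu$. Hence
\begin{equation}\label{Eslope}
E(\varphi)\le\int_X\dot\varphi_0\,d\mu .
\end{equation}

\section{A Moser--Trudinger type inequality}

Let $W$ and $\sigma$ be as in Proposition 2.2. Let $\Phi_t$, $0\le t\le1$, be locally bounded functions on $W$ such that
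\begin{equation}\label{hyp}
\Phi_{\mathrm{Re}\,\tau}\ \text{is plurisubharmonic on }S\times W,\qquad|\Phi_t-\Phi_s|\le C|t-s|,
\end{equation}
and such that $\mu=e^{-\Phi_0}|\sigma|^2$ is a probability measure. On $\mathcal V=\mathcal O(W)\cap L^2(\mu)$ we have the equivalent Hilbert norms
$$\|h\|_t^2=\int_W|h|^2e^{-\Phi_t}|\sigma|^2 .$$
We use the same symbol for the dual norms.

\medskip
\noindent{\bf Lemma 4.1.} {\it If $\tau\mapsto\xi_\tau\in\mathcal V^*$ is holomorphic on $S$, then $\log\|\xi_\tau\|_t^2$ is subharmonic.}

\medskip
\noindent{\bf Proof.} The function $\|\xi_\tau\|_t$ is continuous by \eqref{hyp}. Take a disc $\Delta\Subset S$ with center $\tau_0$, where $\xi_{\tau_0}\neq0$. Choose $h$ with $\|h\|_{t_0}=1$ and $|\xi_{\tau_0}(h)|=\|\xi_{\tau_0}\|_{t_0}$, and let $H$ be the extension given by Proposition 2.2.

Since $H$ is holomorphic and square integrable, its Taylor expansion in $\tau$ shows that $\tau\mapsto H_\tau$ is holomorphic with values in $\mathcal V$. So $\xi_\tau(H_\tau)$ is holomorphic, and
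\begin{align*}
\log\|\xi_{\tau_0}\|^2_{t_0}&\le\frac1{|\Delta|}\int_\Delta\log|\xi_\tau(H_\tau)|^2\\
&\le\frac1{|\Delta|}\int_\Delta\log\|\xi_\tau\|_t^2+\log\Big(\frac1{|\Delta|}\int_\Delta\|H_\tau\|_t^2\Big).
\end{align*}
The last term is at most zero. \hfill$\Box$

\medskip
\noindent{\bf Proposition 4.2.} {\it Let $\dot\Phi_0$ be the right derivative of $\Phi_t$ at $t=0$. Then
$$\log\inf\Big\{\|h\|_1^2:\ h\in\mathcal V,\ \int h\,d\mu=1\Big\}\le-\int_W\dot\Phi_0\,d\mu .$$}

\noindent{\bf Proof.} Put $R(h)=\int h\,d\mu$ and $N(t)=\log\|R\|_t^2$. The left side is $-N(1)$. By Lemma 4.1, $N$ is convex, and it is continuous on $[0,1]$. The Cauchy--Schwarz inequality gives $N(0)=0$. Testing $R$ on $h=1$ gives
$$N(t)\ge-\log\int_We^{-(\Phi_t-\Phi_0)}\,d\mu .$$
By dominated convergence, $N(1)\ge\lim_{t\downarrow0}N(t)/t\ge\int\dot\Phi_0\,d\mu$. \hfill$\Box$

\medskip
\noindent{\bf Theorem 4.3.} {\it Let $X$, $\omega$ and $\mu$ be as in Section 3. Suppose that on a nonempty Zariski open set $W$ the current $\omega$ is a smooth K\"ahler form with $\mathrm{Ric}(\omega)=n\omega$. Put $\mathcal V=\mathcal O(W)\cap L^2(\mu)$. Then \eqref{main} holds for all $\varphi\in\mathcal P$.}

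\medskip
\noindent{\bf Proof.} Shrinking $W$ does not change $\mathcal V$. So we may assume that $W$ is affine and carries a nowhere vanishing holomorphic form $\sigma$ of top degree. Write $\mu=e^{-\Phi_0}|\sigma|^2$. The Einstein equation says that $dd^c\Phi_0=n\omega$.

Let $\varphi_t$ be the geodesic from $0$ to $\varphi$. Then $\Phi_t=\Phi_0+n\varphi_t$ satisfies \eqref{hyp}. By Proposition 4.2 and \eqref{Eslope}, the left side of \eqref{main} is at most
$$-n\int\dot\varphi_0\,d\mu\le-nE(\varphi).$$
\hfill$\Box$
\medskip

The form $\omega$ of Section 2.1 is locally the Fubini--Study form on $W$. So Theorem 4.3 proves the inequality in the Main Theorem.

\section{The transverse Monge--Amp\`ere equation and the extremals}

We return to $F:X\to\mathbb P^m$. For a bounded function $\varphi$ put
$$\mathcal L(\varphi)=-\frac1n\log\inf\Big\{\int|h|^2e^{-n\varphi}d\mu:\ h\in\mathcal V,\ R(h)=1\Big\}.$$
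Then $\mathcal L$ is increasing, and \eqref{main} says that $\mathcal L\ge E$ on $\mathcal P$. Let $\mathcal A$ be the set of functions $\varphi_A=F^*\log(|Aw|^2/|w|^2)$ with $A\in GL(n,\mathbb C)$. It is closed under uniform limits.

\medskip
\noindent{\bf Lemma 5.1.} {\it $\mathcal L(\varphi_A)=E(\varphi_A)=\frac1n\log|\det A|^2$.}

\medskip
\noindent{\bf Proof.} We have $e^{-n\varphi_A}\mu=|\det A|^{-2}\mu_A$, where $\mu_A=\omega_{\varphi_A}^m/d$. By Lemma 2.1, $\int h\,d\mu_A=R(h)$. So $h=1$ is the minimizer, which gives the value of $\mathcal L$.

Write $A^*A=e^H$. Along the path $\varphi_{e^{tH/2}}$, the derivative of $E$ is the Fubini--Study mean of $\langle Hw,w\rangle/|w|^2$. This mean is $\frac1n\mathrm{tr}\,H$. \hfill$\Box$
\medskip

Now suppose that $\varphi\in\mathcal P$ and $\mathcal L(\varphi)=E(\varphi)$. After adding a constant, both are zero. Let $\varphi_t$ be the geodesic from $0$ to $\varphi$.

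\medskip
\noindent{\bf Lemma 5.2.} {\it For every $t\in[0,1]$,
\begin{equation}\label{MA}
\omega_{\varphi_t}^m=e^{-n\varphi_t}\omega^m,
\end{equation}
and $\varphi_t$ is real analytic on $W$.}

\medskip
\noindent{\bf Proof.} The function $\mathcal L(\varphi_t)$ is convex and vanishes at both ends. It is also at least $E(\varphi_t)=0$. So it vanishes identically, that is, $\|R\|_t=1$. Let $h_t$ be the minimizer for $\varphi_t$. It represents $R$ in the inner product at time $t$, so $\langle\xi,R\rangle_t=\xi(h_t)$ for $\xi\in\mathcal V^*$.

We claim that $h_t=1$. Let $p(\tau)$ be a polynomial and $\epsilon\in\mathbb C$. By Lemma 4.1, the function
$$\|R+\epsilon p\,\xi\|_t^2=1+2\,\mathrm{Re}\big(\epsilon\,p(\tau)\,\xi(h_t)\big)+O(|\epsilon|^2)$$
is subharmonic. Letting $\epsilon\to0$ in every direction, we see that $p(\tau)\xi(h_t)$ is harmonic. The choices $p=1$ and $p=\tau$ show that $\xi(h_t)$ is holomorphic in $\tau$. It depends only on $\mathrm{Re}\,\tau$, so it is constant. Hence $h_t=h_0=1$.

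For continuous $v$ and real $s$,
$$E(P(\varphi_t+sv))\le\mathcal L(P(\varphi_t+sv))\le\mathcal L(\varphi_t+sv),$$
with equality at $s=0$. Since $\mathcal V$ is finite dimensional, the last term is differentiable in $s$. Since $h_t=1$ and $\|1\|_t=1$, its derivative at $0$ is $\int ve^{-n\varphi_t}d\mu$. Comparison with (E2) gives \eqref{MA}.

For regularity we use \cite[Theorem B.1]{BBEGZ}. That theorem concerns a bounded potential in a semipositive and big class whose Monge--Amp\`ere measure is $e^{\psi^+-\psi^-}dV$, with $\psi^\pm$ quasi-plurisubharmonic. When $\psi^-$ is bounded, it says that the Laplacian of the potential is locally bounded on the ample locus.

It applies to \eqref{MA} with $\psi^-=n\varphi_t$ and $e^{\psi^+}dV=\omega^m$. The ample locus contains $W$, because $F$ is finite over $\mathbb P^m\setminus B$. On $W$ the equation is therefore locally uniformly elliptic, with H\"older continuous right side. The complex Evans--Krylov and Schauder estimates show that $\varphi_t$ is smooth there. It is real analytic because the equation is elliptic and real analytic. \hfill$\Box$

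\medskip
\noindent{\bf Lemma 5.3.} {\it If $\varphi_{t_0}\in\mathcal A$ and $t_0<1$, then $\varphi_t\in\mathcal A$ for $t_0\le t\le t_0+\epsilon$, for some $\epsilon>0$.}

\medskip
\noindent{\bf Proof.} Since $E(\varphi_{t_0})=0$, we have $\varphi_{t_0}=\varphi_A$ with $|\det A|=1$. Replacing $F$ by $A\circ F$ and $\varphi_t$ by $\varphi_t-\varphi_A$ preserves \eqref{MA}. So we may take $t_0=0$.

Use the affine coordinates $z$ of $\mathbb P^m$ on a small ball in $W$, which we shrink when necessary. Put $\Psi_t=\log(1+|z|^2)+\varphi_t$ and $g_{i\bar j}=\partial_i\partial_{\bar j}\Psi_t$. Then
\begin{equation}\label{KE}
\log\det(g_{i\bar j})=-n\Psi_t .
\end{equation}

\emph{Step 1: smoothness in $t$.} Savin's theorem \cite{S} says that a solution of an elliptic equation which is sufficiently close in $C^0$ to a smooth solution, at which the equation is smooth and uniformly elliptic, is close to it in $C^{2,\alpha}$ on a smaller ball. Since $|\varphi_t|\le Ct$, this and the Schauder estimates bound $\Psi_t$ in every $C^l$, uniformly for small $t$.

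The quotients $(\Psi_t-\Psi_s)/(t-s)$ are uniformly bounded. They solve linear elliptic equations with uniformly smooth coefficients. Hence $t\mapsto\Psi_t$ is Lipschitz with values in every $C^l$.

Put $u=\partial_t\Psi$, and mollify $\Psi$ in $t$. The spatial Hessians of the mollified functions converge uniformly, and their mixed derivatives converge boundedly almost everywhere. Their Monge--Amp\`ere measures in $(\tau,z)$ converge weakly to zero, by (E3). We obtain
\begin{equation}\label{geo}
\partial_tu=g^{i\bar j}u_iu_{\bar j}=|\partial u|^2
\end{equation}
in the sense of distributions. Repeated use of \eqref{geo} shows that $\Psi$ is smooth in $(t,z)$, up to $t=0$.

\emph{Step 2: a holomorphic vector field.} Let $\triangle=g^{i\bar j}\partial_i\partial_{\bar j}$. Differentiate \eqref{KE} twice in $t$ and use \eqref{geo}. This gives
$$\triangle u=-nu,\qquad\triangle|\partial u|^2=|u_{i\bar j}|^2-n|\partial u|^2 .$$
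Since $R_{i\bar j}=ng_{i\bar j}$, the first equation and the Bochner formula give
$$\triangle|\partial u|^2=|\nabla_i\nabla_ju|^2+|u_{i\bar j}|^2-n|\partial u|^2 .$$
So $\nabla_i\nabla_ju=0$, and $Z=g^{i\bar j}u_{\bar j}\partial_i$ is holomorphic.

Differentiating $g_{i\bar j}Z^i=u_{\bar j}$ in $t$, and using $\partial_tu=Zu$, we find $\partial_tZ=0$. The function $a=u-Z\Psi$ is then independent of $t$ too. Thus $\Psi$ solves the transport equation
\begin{equation}\label{transport}
\partial_t\Psi=\mathrm{Re}\,(Z\Psi+a).
\end{equation}

\emph{Step 3: identification.} At $t=0$ the metric is the Fubini--Study metric, and $u$ is a local Killing potential. Local holomorphic Killing fields of $\mathbb P^m$ extend globally. So $u|_{t=0}=\langle Hw,w\rangle/|w|^2$ for a Hermitian matrix $H$, where $w=(1,z)$. It follows that $Z$ is the projective vector field of $H$ and that $a=(Hw)_0$.

The function $\log\langle e^{tH}w,w\rangle$ solves \eqref{transport} with the same initial value as $\Psi$. By the method of characteristics, the two agree on a smaller ball for small $t$. Both $\varphi_t$ and $\varphi_{e^{tH/2}}$ are real analytic on the connected manifold $W$, so they agree on $W$. Being $\omega$-plurisubharmonic, they agree on $X$. \hfill$\Box$
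\medskip

The set of $t$ with $\varphi_t\in\mathcal A$ is closed and contains $0$. By Lemma 5.3 its largest element is $1$, so $\varphi\in\mathcal A$. Together with Lemma 5.1, this completes the proof of the Main Theorem.

\section{A local Moser--Trudinger type inequality}

\noindent{\bf Proof of Theorem 1.1.} Write $\mathcal E(u)=\int_{Y_1}(-u)(dd^cu)^n$, and let $I(u)$ be the infimum in \eqref{local}. Remove from $Y_1$ the preimage of a hypersurface containing the branch locus. This leaves a Stein manifold $W$ on which $\sigma=df_1\wedge\dots\wedge df_n$ has no zeros.

For $\epsilon>0$ put
$$u_\epsilon=(n+1)\log\frac{\epsilon+|f|^2}{1+\epsilon},\qquad Z_\epsilon=\frac{1+\epsilon}\epsilon,\qquad M_\epsilon=\Big(\frac{n+1}{1+\epsilon}\Big)^n .$$
On the unit ball,
$$(d d^c\log(\epsilon+|w|^2))^n=\epsilon(\epsilon+|w|^2)^{-n-1}(dd^c|w|^2)^n,$$
and this measure has mass $(1+\epsilon)^{-n}$. Hence $\mu_\epsilon=Z_\epsilon^{-1}e^{-u_\epsilon}\nu$ is a probability measure on $Y_1$, and
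\begin{equation}\label{mf}
(dd^cu_\epsilon)^n=d\,M_\epsilon\,\mu_\epsilon .
\end{equation}
For $h\in\mathcal V_1$, the average of $h$ over the fibers of $f$ extends holomorphically to the ball. By the mean value property,
\begin{equation}\label{same}
\int h\,d\mu_\epsilon=\int h\,d\nu .
\end{equation}

Let $X$ be a resolution of the normalization of $\mathbb P^n$ in the function field of $Y$. Choose an integer $K\ge\max(C,n+1)$. On $Y_1$, both $u$ and $u_\epsilon$ lie between $K\log|f|^2$ and $0$. Extend them by $K\log|f|^2$ outside $Y_1$. The extensions are plurisubharmonic, and they define bounded semipositive metrics on the pull-back of $\mathcal O(K)$ to $X$.

Apply Section 3 in dimension $n$, with $\omega$ the curvature current of the extension of $u_\epsilon$ and with $\varphi=u-u_\epsilon$. The geodesic satisfies
$$K\log|f|^2-u_\epsilon\le\varphi_t\le t\varphi .$$
Indeed, the left side is a competitor in the envelope, and the right side is the bound given by convexity. So $\varphi_t=0$ outside $Y_1$.

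Compare both metrics with $K\max(\log|f|^2,0)$, which vanishes on $Y_1$. The cocycle identity gives
$$VE(\varphi)=\frac{\mathcal E(u_\epsilon)-\mathcal E(u)}{n+1}.$$
Thus \eqref{Eslope} and \eqref{mf} yield
$$\frac{\mathcal E(u_\epsilon)-\mathcal E(u)}{(n+1)\,d\,M_\epsilon}\le\int_{Y_1}\dot\varphi_0\,d\mu_\epsilon .$$
Now apply Proposition 4.2 on $W$, with $e^{-\Phi_t}|\sigma|^2=e^{-\varphi_t}\mu_\epsilon$. In view of \eqref{same}, it gives
\begin{equation}\label{eps}
\log I(u)\le\frac{\mathcal E(u)}{(n+1)\,d\,M_\epsilon}+c_\epsilon,\qquad c_\epsilon=\log Z_\epsilon-\frac{\mathcal E(u_\epsilon)}{(n+1)\,d\,M_\epsilon}.
\end{equation}

By \eqref{mf}, $c_\epsilon=\int\log(1+|f|^2/\epsilon)\,d\mu_\epsilon$. Substitute $z=f/\sqrt\epsilon$ and let $\epsilon\to0$. Then $c_\epsilon$ tends to the Fubini--Study mean of $\log(1+|z|^2)$ on $\mathbb C^n$, which is
$$-n\int_0^1(1-s)^{n-1}\log s\,ds=\sum_{j=1}^n\frac1j .$$
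Also $M_\epsilon\to(n+1)^n$. So \eqref{eps} implies \eqref{local}.

Finally, \eqref{same} and the Cauchy--Schwarz inequality give $I(u_\epsilon)=Z_\epsilon$. Hence \eqref{eps} is an equality for $u=u_\epsilon$. The energy $\mathcal E(u_\epsilon)$ is comparable to $\log(1/\epsilon)$, and $M_\epsilon=(n+1)^n+O(\epsilon)$. So the difference between the two sides of \eqref{local} tends to zero along $u_\epsilon$, while the energy tends to infinity. Neither constant can therefore be lowered. \hfill$\Box$

\section{Energy properness and Sasakian--Einstein metrics}

\noindent{\bf Proof of Theorem 1.2.} Choose $n$ general functions $f_0,\dots,f_m$ of weight $k$. They have no common zero on $M$. Make the $\mathcal D$-homothety that gives them weight one. The given holomorphic volume form $\Omega$ now has weight $\rho=n/k$, and the functions $g$ in the hypothesis have weight $n-\rho$.

Write $|\Omega|^2=r^{2\rho-1}dr\wedge d\lambda$, where $\lambda$ is a smooth positive measure on $M$. Let $E_r$ be the energy with reference form $\omega_r$. Let $\mu_r$ be the normalized volume form, and let $J(\psi)=\int\psi\,d\mu_r-E_r(\psi)$ be Aubin's functional. Up to rescaling and a bounded term, the Ding--Tian functional of the original structure is
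$$\mathcal F(\psi)=-E_r(\psi)-\frac1\rho\log\int_Me^{-\rho\psi}\,d\lambda .$$

Write $df_0\wedge\dots\wedge df_m=G\,\Omega$, and let $\psi$ be a transverse K\"ahler potential. Define $\varphi$ by $|f|^2e^\varphi=r^2e^\psi$. Then $\varphi\in\mathcal P$, and $E(\varphi)-E_r(\psi)$ is a constant. For $h\in\mathcal V$, the function $g=hG$ is locally square integrable on the cone. So it is holomorphic, of weight $n-\rho$, and
$$\int_M|g|^2e^{-n\psi}\,d\lambda=C_0\int|h|^2e^{-n\varphi}\,d\mu$$
for a constant $C_0>0$. The Main Theorem therefore gives such a $g$, with $R(g/G)=1$ and
\begin{equation}\label{g}
\int_M|g|^2e^{-n\psi}\,d\lambda\le C_1e^{-nE_r(\psi)} .
\end{equation}

The semicontinuity theorem of Demailly and Koll\'ar \cite{DK} says that, if $|g_0|^{-2c'}$ is locally integrable for some $c'>c$, then $|g|^{-2c}$ is locally bounded in $L^1$ for holomorphic $g$ near $g_0$. Apply it to the unit sphere in the finite dimensional space of functions of weight $n-\rho$. The condition $R(g/G)=1$ keeps the norm of $g$ bounded below. Hence there are $c>1/(k-1)$ and $C_2$, independent of $\psi$, such that
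$$\int_M|g|^{-2c}\,d\lambda\le C_2 .$$

Put $\vartheta=c/(1+c)$ and $\beta=n\vartheta$. Then $\beta>\rho$. H\"older's inequality and \eqref{g} give
$$\int_Me^{-\beta\psi}d\lambda\le\Big(\int_M|g|^2e^{-n\psi}d\lambda\Big)^{\vartheta}\Big(\int_M|g|^{-2c}d\lambda\Big)^{1-\vartheta}\le C_3e^{-\beta E_r(\psi)} .$$

Apply this to $s\psi$, where $s=\rho/\beta<1$. We have $J(s\psi)\le s^{1+1/m}J(\psi)$. This follows by integration from $(m+1)J\le mI$ and $s\frac d{ds}J(s\psi)=I(s\psi)$, where $I$ is Aubin's other functional \cite[Section 3]{Z}. We obtain
$$\log\int_Me^{-\rho\psi}d\lambda\le-\rho\int\psi\,d\mu_r+\rho\,s^{1/m}J(\psi)+\log C_3 ,$$
that is,
$$\mathcal F(\psi)\ge(1-s^{1/m})J(\psi)-\rho^{-1}\log C_3 .$$
So $\mathcal F$ is proper.

For the original structure, the form $\Omega$ shows that $\mathrm{Ric}(\omega_r)$ and $n\omega_r$ have the same basic cohomology class. Under this condition, \cite[Theorem 4.3]{Z} states that properness of the Ding--Tian functional implies the existence of a compatible Sasakian--Einstein structure. \hfill$\Box$

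\end{document}
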